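\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[fact]{Example}
\newtheorem{discussion}[fact]{Discussion}
\newtheorem{remarks}[fact]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{\partial}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\St}{{\mathcal S}}
\DeclareMathOperator{\tp}{Tp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\begin{abstract}
The Thom polynomials of a contact singularity of maps $\C^n\to\C^p$, $n\le p$, fit into one Thom series. For $n>p$, the range of complete intersection singularities, a general structure theorem of this kind has been known only for hypersurfaces. We prove an iterated residue formula valid in every relative dimension, in which a quotient of the Tjurina module supplements the local algebra. It produces series in two sequences of Chern classes, with constant coefficients and rational generating functions. In the second part we attach such a series to every contact singularity. Up to a positive multiplicity, it gives the Thom polynomials of the quadratic unfoldings in any large even number of new variables. For hypersurfaces it gives all of them exactly.
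\end{abstract}

\title{Thom series of complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic aim of global singularity theory is to find Thom polynomials for whole families of singularities at once. For maps $\C^n\to\C^p$ of relative dimension $\ell=p-n\geq0$ there is a satisfactory theory: a local algebra determines one formal series, and the Thom polynomial for each $\ell$ is read off by shifting indices. Many enumerative questions, however, concern singular fibers of a map. There $\ell<0$, the local algebra is infinite dimensional, and this theory does not apply. In this paper we construct Thom series in this range, for every contact class and every target dimension.

\medskip

Let $\eta$ be an irreducible contact class of germs $f:\C^n\to\C^p$. We define its \emph{quadratic unfolding} $\sigma^m\eta$ as the closure of the contact orbits of the germs
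\begin{equation}\label{unf}
f(x)+\sum_{i,j=1}^m y_iy_j\,h_{ij}(x,y),\qquad f\in\eta,
\end{equation}
where the $h_{ij}$ are arbitrary $\C^p$-valued functions. For $p=1$ this is the classical addition of squares. We attach to $\eta$ a rational function $K=\sum t_{\alpha\beta}z^\alpha w^\beta$ in variables $z_1,\dots,z_\mu,w_1,\dots,w_\nu$ and prove (Theorem \ref{main}) that
\begin{equation}\label{intro}
d_m\cdot\tp(\sigma^m\eta)=\sum_{\alpha,\beta}t_{\alpha\beta}\prod_{i=1}^\mu c_{\ell+1+\alpha_i}\prod_{j=1}^\nu\bar c_{1-\ell+\beta_j},\qquad \ell=p-n-m .
\end{equation}
Here $c_i$ and $\bar c_i$ are the Chern classes of the virtual normal bundle and of its negative dual. The coefficients $t_{\alpha\beta}$ do not depend on $m$. The positive integer $d_m$ counts the ways in which a general member of $\sigma^m\eta$ carries a certain finite structure, which we call a marking. The formula holds for $m=0$, with $d_0=1$, and for all large even $m$. It holds for every $m$ under a rank condition on the Tjurina module. For $p=1$ this condition is automatic, and $d_m=1$.

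Thom series for $\ell\geq0$ are due to Feh\'er and Rim\'anyi \cite{FR}. Their residue form was found by B\'erczi and Szenes \cite{BSz} for Morin singularities, and extended by Kazarian \cite{K3} using his non-associative Hilbert scheme. For $\ell<0$ less is known. The method of restriction equations \cite{Ri} is limited by the appearance of moduli. For binary forms Feh\'er, N\'emethi and Rim\'anyi \cite{FNR} overcame this by resolving the coincident root loci and extracting a top coefficient. Their formulas govern the plane curve singularities with prescribed tangent cone. Kazarian's Legendre characteristic classes \cite{K1} cover function singularities, and \cite{FK} treats the second order Thom--Boardman classes.

The closest work is the recent paper of Feh\'er and Matszangosz \cite{FM}. They construct Thom series for $p=1$, in the Schur basis and with coefficients polynomial in $\ell$. They point out that beyond functions a structure theorem is missing, and that it is unclear what should replace the addition of squares. Already for $\Sigma^{i,1}$ in relative dimension $2-i$ their stabilization pattern breaks down. Our answer is to use \eqref{unf} and two sequences of Chern classes. Their example then has a product kernel (Example \ref{ex}).

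In section \ref{marked} we prove a residue formula for germs marked by a finite algebra, a finite module and a residual invariant. As in \cite{FNR}, the class is a coefficient in the cohomology of a tower of projective bundles, and the number of orbits plays no role. The first half of the tower is Kazarian's, and describing the numerator by one multidegree is the idea of \cite{BSz}. The new points are the module, the residual invariant, and a comparison which removes the dependence on $n$ and $p$ even though the defining equations drop rank at the boundary.

In section \ref{unfold} we find the right marking for an arbitrary contact class. The natural candidate is the Tjurina module, which determines the singularity by a theorem of Gaffney and Hauser \cite{GH}. In general it is too large. We divide it by a canonical ideal, prove that no information is lost, and control the unfoldings with the theory of non-commutative rank.

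Three limitations should be stated. As for $\ell\geq 0$, the numerator of $K$ is effectively computable but has no closed form in general. The multiplicity $d_m$ can exceed $1$. Finally, we do not treat the values of $m$ for which the rank condition fails. These are odd or small.

\section{Review on contact classes and Thom polynomials}

Let $U$ be the cotangent space of the source and $P$ the target, of dimensions $n$ and $p$. Let $\OO$ be the ring of formal power series on the source, with maximal ideal $\mm$. Germs are the elements of $\mm\otimes P$. The contact group $\KK$ is generated by the automorphisms of $\OO$ and the $\OO$-linear automorphisms of $\OO\otimes P$. All conditions below depend on jets of a finite order $q$. We take $q$ large and identify germs with their jets in $\JJ(n,p)=(\mm/\mm^{q+1})\otimes P$.

A \emph{contact class} is an irreducible closed $\KK$-invariant subvariety $\eta\subset\JJ(n,p)$. It has a class in the equivariant Chow ring \cite{EG} of $G=GL(U)\times GL(P)$. Let $-a_1,\dots,-a_n$ and $b_1,\dots,b_p$ be the Chern roots of $U$ and $P$, and put
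$$\sum_i c_i=\frac{\prod(1+b_j)}{\prod(1+a_i)},\qquad \sum_i\bar c_i=\frac{\prod(1-a_i)}{\prod(1-b_j)} ,$$
with $c_i=\bar c_i=0$ for $i<0$. Thus $\bar c_1=c_1$, $\bar c_2=c_1^2-c_2$, and so on. By Damon's theorem (see \cite{FR,FM}) there is a unique polynomial $\tp(\eta)$ in the $c_i$ which gives the class of $\eta$ and of all its trivial unfoldings $(x,u)\mapsto(f(x),u)$.

By an \emph{operator} we mean $D=v+L$, where $v$ is a derivation of $\OO$ and $L$ is an $\OO$-linear endomorphism of $\OO\otimes P$. Operators are closed under commutators, and those with $v(\mm)\subset\mm$ form the Lie algebra of $\KK$. For a germ $f$ put
$$N_f=\{Df\ |\ D\text{ is an operator}\},\qquad T_f=(\OO\otimes P)/N_f .$$
The module $T_f$ is the \emph{Tjurina module}. After raising $q$, it is finite dimensional for the general member of any contact class (Tougeron's theorem, see \cite{Wa}).

We use two conventions from intersection theory. The class of an invariant subvariety of an equivariant vector bundle over $V$ is regarded, by homotopy invariance, as a class on $V$. If $\pi$ is the bundle of quotient lines of a vector bundle with Chern roots $v_i$, and $z=c_1(\OO(1))$, then for a polynomial $\Phi$
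\begin{equation}\label{push}
\pi_*\Phi(z)=[z^{-1}]\,\frac{\Phi(z)}{\prod_i(z-v_i)} .
\end{equation}
Here $[z^{-1}]$ is the coefficient in the expansion at $z=\infty$.

\section{Marked germs}\label{marked}

Consider an ideal $I\subset\mm$ of finite colength and a submodule $R\subset\OO\otimes P$ containing $I\otimes P$. Put
$$A=\OO/I,\qquad M=(\OO\otimes P)/R,\qquad \mu=\dim A-1,\qquad \nu=\dim M .$$
A germ $f$ is \emph{adapted} to $(I,R)$ if $f\in I\otimes P$ and all partial derivatives of $f$ lie in $R$. We then call $(I,R)$ a \emph{marking} of $f$. In this case $N_f\subset R$, so $M$ is a quotient of $T_f$. Every element of $IR$ is adapted. (For $p=1$ and $R=I$ the adapted germs form Pellikaan's primitive ideal \cite{Pe}.)

If we add source variables $y$ and a target summand $P_1$, and $\OO'$ is the new ring, then $f$ has the marking
\begin{equation}\label{ext}
I'=I\OO'+(y),\qquad R'=R\OO'+(y)\otimes P+\OO'\otimes P_1 ,
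\end{equation}
with the same $A$ and $M$. We call it the \emph{trivial extension}.

Let $\Exal(A,M^*)$ be the space of square-zero extensions of the commutative algebra $A$ by the module $M^*$.

\begin{lemma}\label{xi}
There is a natural isomorphism
$$\xi:\{\text{adapted germs}\}/IR\longrightarrow \Exal(A,M^*)^* .$$
The isomorphism class of the triple $(A,M,\xi(f))$ is unchanged by contact transformations and by trivial extension. Two marked germs of the same dimensions with isomorphic triples have, after a contact transformation, the same marking and agree modulo $IR$.
\end{lemma}

\begin{proof}
The space $(I\otimes P)/IR=I\otimes_\OO M$ is dual to $\Hom_\OO(I,M^*)$, and $\Exal(A,M^*)$ is the cokernel of $\Der(\OO,M^*)\to\Hom_\OO(I,M^*)$. The derivation $\sum u_i\dd_i$ takes the value $\sum\langle u_i,\dd_if\rangle$ on $f\in I\otimes P$. So the adapted germs are exactly those annihilated by all derivations. This gives $\xi$.

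Explicitly, given an extension $\hat A$, lift $\OO\to A$ to $\OO\to\hat A$. The lift sends $f$ into $M^*\otimes P$, and we contract using $P\to M$. This description shows both invariance statements. For the last one, choose minimal generators to see that two surjections $\OO\to A$ differ by an automorphism of $\OO$, and that two surjections $\OO\otimes P\to M$ differ by an automorphism of $\OO\otimes P$.
\end{proof}

\begin{discussion}\label{types} {\bf Types.}
A \emph{type} $\theta$ is an algebraic family of marked germs over an irreducible base, along which the dimensions of $\mm^iA$ and $\mm^iM$ and the colength of $IR$ are constant. A marked germ, of any dimensions, is \emph{of type $\theta$} if its triple is isomorphic to the triple of a member of the family.

In dimensions $(n,p)$ such a germ is obtained by choosing a member, linear maps $U\to\mm A$ and $P\to M$ which generate, and an element of a coset of $IR$. So the marked germs of type $\theta$ form an irreducible constructible subset $Y_\theta$ of the product of a Hilbert scheme, a Quot scheme and $\JJ(n,p)$. We take $n,p$ large enough for it to be non-empty. The closure of its image in $\JJ(n,p)$ is a contact class $\theta(n,p)$. Let $d_\theta$ be the degree of $Y_\theta\to\theta(n,p)$, defined as $0$ if the general fiber is infinite.

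Add one source variable $u$ and one target vector $e$. By Lemma \ref{xi}, every marked germ of type $\theta$ in the new dimensions lies, up to $\KK$, in a coset $f+I'R'$. Since $ue\in I'R'$, a general one is equivalent to a trivial unfolding $(g,u)$. The markings of $(g,u)$ are exactly the trivial extensions of the markings of $g$, and the types agree. Hence $\theta(n+1,p+1)$ is the trivial unfolding of $\theta(n,p)$ and has the same degree. We may therefore write $\tp(\theta(\ell))$ and $d_\theta(\ell)$ for any $\ell\in\Z$.

For $M=0$ we get the germs whose local algebra surjects onto $A$, which is the setting of \cite{FR}. For $A=M=\C[[x_1,x_2]]/\mm^{d-1}$, $d\geq3$, the invariant $\xi$ lies in $\mm^d/\mm^{2d-2}$. Requiring its leading form to lie in a coincident root locus of \cite{FNR} gives the binary singularities of \cite{FM}.
\end{discussion}

\begin{discussion}\label{kernel} {\bf The kernel of a type.}
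Let $E=\C^\mu$ and $F=\C^\nu$, with complete flags $E=E^1\supset E^2\supset\cdots$ and $F=F^1\supset F^2\supset\cdots$. Let $B=B_E\times B_F$ be the group preserving them. Denote the weights of $E^i/E^{i+1}$ and $F^j/F^{j+1}$ by $z_i$ and $w_j$.

Let $\St$ be the vector space of pairs consisting of a commutative product on $E$ and a bilinear map $E\otimes F\to F$, such that $E\cdot E^i\subset E^{i+1}$ and $E\cdot F^j\subset F^{j+1}$. Let $\St^{as}\subset\St$ be the closed set where $\C\oplus E$ is an associative algebra and $F$ is a module over it.

Suppose that a group $\Gamma$, equal to $B$ or $G\times B$, acts on a reduced scheme $V$ with an equivariant map $V\to\St^{as}$. Suppose that we have representations $U,P$ of $\Gamma$ and equivariant families of linear maps $U\to E$, $P\to F$ over $V$, which generate the algebra and the module at every point. Then each point of $V$ gives a pair $(I,R)$, and the spaces $I/\mm^{q+1}$ form a vector bundle $\mathcal I$. In $\mathcal I\otimes P$ consider the adapted germs of type $\theta$, over those points where the two flags refine the $\mm$-adic filtrations. Let
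$$\gamma(U,P)\in\CH^\Gamma_*(V)$$
be the class of the closure of this set. It commutes with smooth base change. In every use below the set is irreducible, for the same reason as $Y_\theta$.

In particular take $V=\St^{as}$, $U=E$, $P=F$ and the identity maps. We define $Q_\theta\in\CH_B^*(\St)=\Z[z,w]$ as the push-forward of $\gamma(E,F)$. Equivalently, $Q_\theta\prod_{i,j}(z_i+w_j)$ is the multidegree of the above closure in the vector space $\St\times\JJ(\mu,\nu)$. So it can be found by a Gr\"obner basis computation.

The graded pieces of $\mm A$ and of $M$ divide the $z_i$ and the $w_j$ into consecutive blocks. Let $\kappa$ be the monomial in which the exponent of each variable is the number of later variables in its block. The \emph{kernel} of $\theta$ is
$$K_\theta=\frac{\kappa\,Q_\theta\,\prod_{i<k}(z_k-z_i)\prod_{j<k}(w_k-w_j)}
{\prod_{i\le j<k}(z_k-z_i-z_j)\ \prod_{i}\prod_{j<k}(w_k-w_j-z_i)\ \prod_{i,j}(z_i+w_j)} .$$
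We expand it as $K_\theta=\sum t_{\alpha\beta}z^\alpha w^\beta$ in the domain
$$z_1\ll\dots\ll z_\mu\ll w_1\ll\dots\ll w_\nu .$$
\end{discussion}

\begin{theorem}\label{res}
For every type $\theta$ and every $\ell\in\Z$,
$$d_\theta(\ell)\cdot\tp(\theta(\ell))=\sum_{\alpha\in\Z^\mu,\ \beta\in\Z^\nu}t_{\alpha\beta}\prod_{i=1}^\mu c_{\ell+1+\alpha_i}\prod_{j=1}^\nu\bar c_{1-\ell+\beta_j}.$$
\end{theorem}

The sum is finite for each $\ell$, because $K_\theta$ is homogeneous. The equations of adapted germs do not have constant rank, so $\gamma(U,P)$ is not simply an Euler class. The next lemma shows that its dependence on $U$ and $P$ nevertheless is one.

\begin{lemma}\label{add}
In the situation of \ref{kernel}, extend the generating maps equivariantly to $U\oplus U_1$ and $P\oplus P_1$. Then
$$\gamma(U\oplus U_1,P\oplus P_1)=e(U_1\otimes F)\cap\gamma(U,P).$$
\end{lemma}

\begin{proof}
Consider the linear lifts $U_1\to\mm$ and $P_1\to\OO\otimes P$ of the new maps, taken modulo $\mm^{q+1}$. They form an equivariant affine bundle over $V$. Passing to it does not change the Chow groups, so we may assume that equivariant lifts are given. Subtracting them from the new coordinates $y$ and from the vectors of $P_1$ is an equivariant family of contact transformations. After it the new pair $(I',R')$ is the trivial extension \eqref{ext} of $(I,R)$.

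Let $f'_P$ be the $P$-component of $f'\in I'\otimes(P\oplus P_1)$, and put $f=f'_P|_{y=0}$. The map
$$f'\mapsto\big(f,\ \dd_yf'_P|_{y=0}\bmod R\big)$$
is an equivariant surjection of vector bundles onto $(\mathcal I\otimes P)\oplus(U_1\otimes F)$. The germ $f'$ is adapted exactly when $f$ is adapted and the second component vanishes. In that case $f'-f\in I'R'$, so $f'$ and $f$ have the same triple by Lemma \ref{xi}. Thus the set defining the left side is the preimage of the set defining $\gamma(U,P)$ times the zero section. The same holds for the closures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
Let $X_1\subset\St\times\Hom(U,E)$ be the open set where $U\oplus S^2E\to E$ is onto. Let $X\subset X_1\times\Hom(P,F)$ be the open set where moreover $P\oplus(E\otimes F)\to F$ is onto. Over $\St^{as}$ these conditions say that the maps generate. We write $X_1^{as}$ and $X^{as}$ for the parts over $\St^{as}$.

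\emph{The tower.} The group $B$ acts freely on $X$, and $Z=X/B$ is a tower of projective bundles. Indeed, put $E_k=E/E^{k+1}$. The data on $E_k$ amount to a surjection $U\oplus S^2E_{k-1}\to E_k$ lifting the given surjection onto $E_{k-1}$. This is the choice of a quotient line of
$$\ker(U\oplus S^2E_{k-1}\to E_{k-1}),$$
and the line has class $z_k$. After $\mu$ steps we reach Kazarian's space $Z_1$. Similarly, $F_k=F/F^{k+1}$ is given by a quotient line of $\ker(P\oplus E\otimes F_{k-1}\to F_{k-1})$, with class $w_k$. By \eqref{push}, integration over $Z$ consists of multiplying by
\begin{equation}\label{omega}
\prod_k\frac{\prod_{i<k}(z_k-z_i)}{\prod_l(z_k+a_l)\prod_{i\le j<k}(z_k-z_i-z_j)}\cdot
\prod_k\frac{\prod_{j<k}(w_k-w_j)}{\prod_l(w_k-b_l)\prod_i\prod_{j<k}(w_k-w_j-z_i)}
\end{equation}
and taking the coefficient of the $(-1)$st power of each variable, from $w_\nu$ down to $z_1$.

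\emph{The push-forward.} Let $\tilde Y\subset Z\times\JJ(n,p)$ be the closure of the set of marked germs of type $\theta$ together with complete flags refining the $\mm$-adic filtrations. Before taking the closure, this set maps onto $Y_\theta$. The fibers are products of complete flag varieties, and $\kappa$ has degree $1$ on them. The push-forward of $\kappa\cap[\tilde Y]$ to $\JJ(n,p)$ is supported on $\theta(n,p)$ and has dimension $\dim Y_\theta$. So it vanishes if $d_\theta=0$. Otherwise it is a multiple of $[\theta(n,p)]$, and a general fiber shows that the multiple is $d_\theta$.

\emph{The class of $\tilde Y$.} The quotient of $\JJ(n,p)$ by $\mathcal I\otimes P$ is $E\otimes P$. Hence $[\tilde Y]$ is the push-forward of $e(E\otimes P)\cap\gamma(U,P)$ from $X^{as}$ to $X$. On $X^{as}$, Lemma \ref{add} gives
$$\gamma(U,P)=\gamma(U,P\oplus F)=\gamma(U,F),$$
where $F$ maps to $F$ by the identity. The last class is already defined on $X_1^{as}$. There two more applications of the lemma give
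$$e(E\otimes F)\cap\gamma(U,F)=\gamma(U\oplus E,F)=e(U\otimes F)\cap\gamma(E,F).$$
Let $\Phi$ be the push-forward of $\gamma(U,F)$ to $X_1$. It lies in
$$\CH^*_{G\times B}(X_1)=\CH_G^*(Z_1)[w_1,\dots,w_\nu],$$
and we have shown that in this ring
\begin{equation}\label{div}
\Phi\cdot\prod_{i,j}(z_i+w_j)=Q_\theta\cdot\prod_{j,l}(w_j-a_l).
\end{equation}
It is essential that \eqref{div} holds before any relation is imposed on the $w_j$. The factors $z_i+w_j$ are units in the ring of iterated Laurent series in $w_1^{-1},\dots,w_\nu^{-1}$ over $\CH^*_G(Z_1)$. The first $\nu$ coefficient extractions take place in this ring, so we may divide by these factors, expanding with $z_i\ll w_j$.

Multiply $\kappa\,\Phi\prod_{i,l}(z_i+b_l)$ by \eqref{omega} and substitute \eqref{div}. We find that $d_\theta[\theta(n,p)]$ is the coefficient of $\prod z_i^{-1}\prod w_j^{-1}$ in
$$K_\theta\cdot\prod_{i=1}^\mu\frac{\prod_l(z_i+b_l)}{\prod_l(z_i+a_l)}\cdot\prod_{j=1}^\nu\frac{\prod_l(w_j-a_l)}{\prod_l(w_j-b_l)} .$$
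The two kinds of fractions expand to $\sum_kc_kz_i^{\ell-k}$ and $\sum_k\bar c_kw_j^{-\ell-k}$. This proves the formula for all large $n,p$ with $p-n=\ell$, and hence as an identity of polynomials in the $c_i$.
\end{proof}

Put $s_\lambda=\det(\bar c_{\lambda_i+j-i})$, so that $\bar c_i=s_i$ and $c_i=s_{1^i}$. The Pieri rules give a bound which is uniform in $\ell$.

\begin{corollary}
If $d_\theta(\ell)\neq0$, then only partitions with $\lambda_{\nu+1}\le\mu$ occur in the Schur expansion of $\tp(\theta(\ell))$.
\end{corollary}

\vspace{2mm}
\noindent{\bf Some explicit kernels.}

\begin{example}
Let $A=\C$ and $M=\C^r$, the type of germs with $r$-dimensional cokernel. Then $Q_\theta=1$ and $K_\theta=\prod_jw_j^{r-j}\prod_{j<k}(w_k-w_j)$. The series is $\det(\bar c_{r-\ell+j-i})_{r\times r}$, the Giambelli--Thom--Porteous formula.
\end{example}

\begin{example}\label{ex}
Let $A=\C[x]/(x^2)$ and $M=A^r$, and let $i=r-\ell\geq1$. If $\xi$ is arbitrary, we get the germs $\C^i\to\C^r$ with zero differential whose quadratic parts have a common kernel line. This is the Thom--Boardman class $\Sigma^{i,1}$. If $\xi=0$, we get the germs equivalent to one with all components in $(x^2,y_1,\dots,y_{i-1})^2$. This is the analogue of the tacnode in corank $r$. In both cases the kernel line of a general member is unique and determines the marking, so $d_\theta=1$.

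Here $\mu=1$ and $\nu=2r$. The relevant structures are dense in the linear subspace of $\St$ defined by $xF\subset F^{r+1}$ and $xF^{r+1}=0$. This subspace has class $\prod(w_k-w_j-z)$, taken over the pairs $j<k$ in the same block. Write an element of $\mathcal I\otimes F$ as $x^2v+x^3v'+\cdots$. For a general structure it is adapted if and only if $v\in F^{r+1}$. It lies in $IR$ if and only if $v+x\cdot v'=0$ in $F$. Both conditions define subbundles over the whole subspace. Therefore
$$K_\theta=\frac{\prod_{j=1}^r(w_jw_{r+j})^{r-j}\ \prod_{j<k}(w_k-w_j)\ \prod_{j=1}^{s}(2z+w_j)}
{\prod_{j\le r<k}(w_k-w_j-z)\ \prod_{j=1}^{2r}(z+w_j)},$$
with $s=r$ in the first case and $s=2r$ in the second. The choice $r=s=2$ gives the series for the example of \cite{FM} mentioned in the introduction. At $\ell=1$ it returns the classical polynomial $c_2^2+c_1c_3+2c_4$ of $\Sigma^{1,1}$.

For $r=1$ the two classes are $A_2$ and $A_3$, and we obtain
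$$\begin{array}{c|c|c}
 &\ell=0&\ell=-1\\ \hline
A_2& c_1^2+c_2& 2\bar c_1\bar c_2\\
A_3& c_1^3+3c_1c_2+2c_3& 6\bar c_1^2\bar c_2-\bar c_1\bar c_3
\end{array}$$
Applied to a general $3$-dimensional subsystem of a sufficiently ample $|L|$ on a surface with canonical class $K$, the last entry gives the known number $50L^2+64LK+17K^2+5c_2$ of tacnodal curves \cite{K2}.
\end{example}

\section{Thom series description of the quadratic unfoldings}\label{unfold}

We now produce a type from an arbitrary contact class. Let us outline the argument first. A germ $f$ is marked by its whole Tjurina module $T$ and by the algebra $A_f=\OO/\Ann T$. When we add $\sum y_iy_jh_{ij}$, this marking can move: we may replace the subspace $y=0$ by a graph $y=\varphi(x)$, and to first order the obstruction is $h\varphi\in T^m$. So we want $h:A_f^m\to T^m$ to be injective. This is impossible if some ideal $J$ has $\dim J>\dim JT$. We divide by the ideal for which this inequality is worst. It turns out that $J^2T=0$, and for this reason the invariant $\xi$ of the smaller marking still determines $f$.

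Fix a germ $f$ such that $T=T_f$ is non-zero and finite dimensional. The \emph{defect} of an ideal $J\subset A_f$ is $\delta(J)=\dim J-\dim JT$.

\begin{lemma}\label{defect}
There is a smallest ideal $J$ of maximal defect, and it is proper. Put $A=A_f/J$ and $M=T/JT$. Then
\begin{enumerate}
\item $\dim J'M\geq\dim J'$ for every ideal $J'\subset A$; in particular $M$ is a faithful $A$-module;
\item $J^2T=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\delta(J_1+J_2)+\delta(J_1\cap J_2)\geq\delta(J_1)+\delta(J_2)$. So the ideals of maximal defect are closed under intersection. Since $\delta(\mm A_f)\geq\delta(A_f)$, the smallest one is proper. The preimage of $J'$ in $A_f$ has defect $\delta(J)+\dim J'-\dim J'M$, which gives (1).

For (2) fix $\lambda\in T^*$ and consider the pairing $J\times JT\to\C$, $(a,t)\mapsto\lambda(at)$. Its left kernel is an ideal $J_0$. By commutativity its right kernel contains $J_0T$. Comparing ranks,
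$$\dim J-\dim J_0\le\dim JT-\dim J_0T .$$
Thus $\delta(J_0)\geq\delta(J)$, and $J_0=J$ by minimality. So $\lambda(J^2T)=0$ for every $\lambda$.
\end{proof}

Let $I\subset\OO$ be the preimage of $J$, and let $R=N_f+I\otimes P$. The components of $f$ annihilate $T$, so $(I,R)$ is a marking of $f$, with algebra $A$ and module $M$. We call it the \emph{canonical marking}. It commutes with contact transformations. Lemma \ref{defect}(2) says that $IR\subset N_f$.

For any marking $(I,R)$ of any germ $g$, a tangent vector to the scheme of markings of $g$ gives a pair $\rho\in\Hom_\OO(I,A)$, $\tau\in\Hom_\OO(R,M)$ such that
\begin{equation}\label{def}
\tau(N_g)=0,\qquad \tau(\varphi e)=\rho(\varphi)e\quad(\varphi\in I,\ e\in\OO\otimes P).
\end{equation}
These equations linearize the inclusions $N_g\subset R$ and $I\otimes P\subset R$. We call the marking \emph{rigid} if \eqref{def} has only the zero solution.

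\begin{lemma}\label{rigid}
The canonical marking is rigid.
\end{lemma}

\begin{proof}
If $\varphi\in\Ann T$, then $\varphi e\in N_f$ for all $e$. So $\rho(\varphi)M=0$, and $\rho(\varphi)=0$ because $M$ is faithful. Hence $\rho$ and $\tau$ induce maps $J\to A$ and $JT=R/N_f\to M$. Let $J_0$ and $J'$ be the kernel and the image of the first. The second kills $J_0T$ and has image $J'M$. By Lemma \ref{defect}(1),
$$\dim JT\geq\dim J_0T+\dim J'=\dim J_0T+\dim J-\dim J_0 .$$
Again $\delta(J_0)\geq\delta(J)$, so $J_0=J$ and $\rho=0$. Then $\tau$ vanishes on $N_f+I\otimes P=R$.
\end{proof}

\begin{lemma}\label{det}
Every $g\in IR$ equals $Df$ for some $D$ in the Lie algebra of the stabilizer of $(I,R)$ in $\KK$.
\end{lemma}

\begin{proof}
Since $IR\subset N_f$, we can write $g=Df$ with an operator $D=v+L$. Put $\rho(\varphi)=v(\varphi)\bmod I$ and $\tau(r)=Dr\bmod R$. By the Leibniz rule these maps are $\OO$-linear and satisfy the second equation of \eqref{def}. For any operator $D'$ we have
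$$D(D'f)=D'g+[D,D']f\in R,$$
because $g$ and $f$ are adapted. So $\tau(N_f)=0$. By Lemma \ref{rigid}, $v$ preserves $I$ and $D$ preserves $R$. In characteristic zero a derivation preserving $I$ also preserves its radical $\mm$. Hence $D$ lies in the Lie algebra of $\KK$.
\end{proof}

\begin{discussion}\label{adm} {\bf Admissible numbers of variables.}
An $m\times m$ matrix $h$ with entries in $T$ defines a map $A_f^m\to T^m$ which sends $J^m$ into $(JT)^m$. So its rank is at most $m(\dim A_f-\delta(J))$. Equality holds exactly when
\begin{equation}\label{full}
J^m\to(JT)^m\ \text{ is surjective and }\ A^m\to M^m\ \text{ is injective.}
\end{equation}
We call $m$ \emph{admissible} if \eqref{full} holds for some symmetric $h$. The number $0$ is admissible. Block sums show that admissible numbers are closed under addition.
\end{discussion}

\begin{proposition}\label{even}
Every even $m\geq2\dim A_f$ is admissible. If $\dim A_ft=\dim A_f-\delta(J)$ for some $t\in T$, then every $m$ is admissible.
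\end{proposition}

\begin{proof}
The hypothesis of the second statement says that $1$ is admissible. For the first we use the following theorem. Let $\mathcal B\subset\Hom(V,W)$ be a linear subspace, and let $\delta$ be the maximum of $\dim V'-\dim\mathcal BV'$ over all subspaces $V'\subset V$. Then for every $k\geq\dim V$, a general $k\times k$ matrix with entries in $\mathcal B$ defines a map $V^k\to W^k$ of rank $k(\dim V-\delta)$. Indeed, $\dim V-\delta$ is the non-commutative rank of $\mathcal B$ \cite{FoRe}. The bound on $k$ is that of Derksen and Makam \cite{DM}, applied to a maximal square submatrix which is invertible over the free skew field.

Take $V=A_f$ and $\mathcal B=W=T$. Replacing $V'$ by the ideal it generates does not change $V'T$, so $\delta=\delta(J)$. For a general $k\times k$ matrix $h_0$, both $h_0$ and its transpose have the maximal rank. Then $h=\left(\begin{smallmatrix}0&h_0\\ h_0^{t}&0\end{smallmatrix}\right)$ shows that $2k$ is admissible.
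\end{proof}

Now let $\eta\subset\JJ(n,p)$ be a contact class whose general member is not a submersion. The canonical marking depends constructibly on the germ. So over a dense open subset of $\eta$ the canonical markings form a type, which we denote by $\theta$. We call $m$ admissible for $\eta$ if it is admissible for a general member.

\begin{theorem}\label{main}
Let $m$ be admissible for $\eta$ and let $\ell=p-n-m$. Then
$$\sigma^m\eta=\theta(n+m,p)\qquad\text{and}\qquad d_m:=d_\theta(\ell)\geq1 .$$
Consequently \eqref{intro} holds with $K=K_\theta$. Moreover $d_0=1$. If $p=1$, then every $m$ is admissible and $d_m=1$.
\end{theorem}

\begin{proof}
Let $f$ be a general member of $\eta$, with canonical marking $(I,R)$. Let $(I',R')$ be the trivial extension to the variables $y_1,\dots,y_m$. Then
$$I'R'=IR+\sum_iy_iR+(y)^2\otimes P .$$
By Lemma \ref{xi}, $Y_\theta$ is the union of the $\KK$-orbits of the marked cosets $f+I'R'$, as $f$ varies. These cosets contain the germs \eqref{unf}. Hence $\sigma^m\eta\subset\theta(n+m,p)$.

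Choose a symmetric $h$ satisfying \eqref{full}. Lift its entries to $\OO\otimes P$, so that they do not depend on $y$, and put $g=f+\sum y_iy_jh_{ij}$. Let $H$ be the group of contact transformations preserving $(I',R')$ and the coset $f+I'R'$. We claim that
\begin{equation}\label{dom}
H\times\big(f+(y)^2\otimes P\big)\longrightarrow f+I'R'
\end{equation}
has surjective differential at $(1,g)$. The following operators preserve $(I',R')$ and send $f$ into $I'R'$, so they lie in the Lie algebra of $H$. We list their values on $g$ modulo $(y)^2\otimes P$.
\begin{itemize}
\item The operators of Lemma \ref{det} give all of $IR$.
\item The operators $y_iD$, with $D$ any operator in the variables $x$, give $\sum_i y_iN_f$.
\item The operators $\sum_j\varphi_j\dd/\dd y_j$ with $\varphi_j\in I$ give $2\sum_iy_i(h\varphi)_i$. By the surjectivity in \eqref{full}, these span $\sum_iy_iR$ modulo $\sum_i y_iN_f$.
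\end{itemize}
This proves the claim. So \eqref{dom} is dominant, and $\sigma^m\eta=\theta(n+m,p)$.

Next we show that the marking $(I',R')$ of $g$ is rigid. Let $(\rho,\tau)$ solve \eqref{def}. Applying $\tau$ to $\dd g/\dd y_i=2\sum_jy_jh_{ij}$ gives $\sum_j\rho(y_j)h_{ij}=0$ in $M$. By the injectivity in \eqref{full}, all $\rho(y_j)$ vanish. So $\rho$ kills $(y)$ and $\tau$ kills $(y)\otimes P$. Since $N_g$ and $N_f$ agree modulo $(y)\otimes P$, the pair descends to a solution of \eqref{def} for the canonical marking of $f$. It is zero by Lemma \ref{rigid}.

Being a marking is a closed condition. So the fiber over $g$ of the closure of $Y_\theta$ consists of markings of $g$, and it has an isolated point at $(I',R')$. As $Y_\theta$ is irreducible, its map to $\theta(n+m,p)$ is generically finite. Thus $d_m\geq1$, and Theorem \ref{res} gives \eqref{intro}.

For $m=0$ the dominance of \eqref{dom} says that the $H$-orbit of $f$ is dense in $f+IR$. All members of this orbit have canonical marking $(I,R)$. So the canonically marked germs are dense in $Y_\theta$. They are determined by the underlying germ, and hence $d_0=1$.

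Finally let $p=1$. Then $T=A_f$, all defects vanish, and $J=0$. Taking $t=1$ in Proposition \ref{even}, we see that every $m$ is admissible. By the Morse lemma with parameters, a general $g\in\sigma^m\eta$ is equivalent to some $f+\sum y_i^2$, so $\dim T_g=\nu=\mu+1$. In a marking of $g$ of type $\theta$, the submodule contains $N_g$ and the ideal, and all three have colength $\nu$. So they coincide, the marking is unique, and $d_m=1$.
\end{proof}

\begin{corollary}
Every function singularity, with or without moduli, has one rational kernel from which the Thom polynomials of all its quadratic and trivial unfoldings are obtained by \eqref{intro}, with $d_m=1$.
\end{corollary}

In contrast with the Schur form of the series in \cite{FM}, no corrections are needed for small $m$.

\begin{remarks}
(1) The ideal $J$ is needed already for quadrics. For a general pencil of quadrics in four variables, $T$ has graded dimensions $2,4,1$ and $A_f$ has graded dimensions $1,4,2$. The degree two part of $A_f$ has defect $1$, so no matrix $h$ is injective on $A_f^m$ when $m>0$.

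(2) The multiplicity $d_m$ is needed as well. Let $\eta$ be the class of a general pencil of quadrics in three variables. Then $\sigma^m\eta$ consists of all germs $\C^{m+3}\to\C^2$ with zero differential. A marking of a general one selects three of the $m+3$ singular members of its pencil, so $d_m=\binom{m+3}3$. In every case the right side of \eqref{intro} is the class of the locus of marked points.

(3) Parity enters through the symmetry of $h$. Let $A=\C\oplus\C^3$ with square-zero maximal ideal, acting on $M=\C^3\oplus\Lambda^2\C^3$ by the wedge product. This pair satisfies Lemma \ref{defect}(1). For symmetric $h$, the induced map $(\C^3)^m\to(\Lambda^2\C^3)^m$ is skew-symmetric of size $3m$, so it has a kernel whenever $m$ is odd. We do not know whether the canonical marking of a contact class can behave in this way.
\end{remarks}

\begin{thebibliography}{FoRe}

\bibitem[BSz]{BSz} G. B\'erczi, A. Szenes, \emph{Thom polynomials of Morin singularities}, Ann. of Math. 175 (2012), 567--629.

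\bibitem[DM]{DM} H. Derksen, V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017), 44--63.

\bibitem[EG]{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[FK]{FK} L. M. Feh\'er, B. K\H om\H uves, \emph{On second order Thom--Boardman singularities}, Fund. Math. 191 (2006), 249--264.

\bibitem[FM]{FM} L. M. Feh\'er, \'A. K. Matszangosz, \emph{Thom series in negative relative codimension}, arXiv:2609.00268.

\bibitem[FNR]{FNR} L. M. Feh\'er, A. N\'emethi, R. Rim\'anyi, \emph{Coincident root loci of binary forms}, Michigan Math. J. 54 (2006), 375--392.

\bibitem[FR]{FR} L. M. Feh\'er, R. Rim\'anyi, \emph{Thom series of contact singularities}, Ann. of Math. 176 (2012), 1381--1426.

\bibitem[FoRe]{FoRe} M. Fortin, C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004), Art. B52f.

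\bibitem[GH]{GH} T. Gaffney, H. Hauser, \emph{Characterizing singularities of varieties and of mappings}, Invent. Math. 81 (1985), 427--447.

\bibitem[K1]{K1} M. Kazarian, \emph{Thom polynomials for Lagrange, Legendre, and critical point function singularities}, Proc. London Math. Soc. 86 (2003), 707--734.

\bibitem[K2]{K2} M. Kazarian, \emph{Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys 58 (2003), 665--724.

\bibitem[K3]{K3} M. Kazarian, \emph{Non-associative Hilbert scheme and Thom polynomials}, manuscript, 2017.

\bibitem[Pe]{Pe} R. Pellikaan, \emph{Finite determinacy of functions with non-isolated singularities}, Proc. London Math. Soc. 57 (1988), 357--382.

\bibitem[Ri]{Ri} R. Rim\'anyi, \emph{Thom polynomials, symmetries and incidences of singularities}, Invent. Math. 143 (2001), 499--521.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. 13 (1981), 481--539.

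\end{thebibliography}

\end{document}
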